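\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,geometry,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hull}{G\text{\rm-hull}}
\title{Meromorphic Hulls and Analytic Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We characterize rationally convex hulls, and meromorphically convex hulls on Stein manifolds, by analytic discs and by an inequality for the areas of hypersurfaces.
\end{abstract}
\maketitle

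A point $p\in\C^n$ lies in the rationally convex hull of a compact set $K$ when no algebraic hypersurface through $p$ avoids $K$. One hypersurface therefore suffices to show that $p$ is outside the hull. It is much less clear what should be exhibited to show that $p$ is inside. For the polynomial hull the answer is Poletsky's theorem~\cite{Po}: analytic discs centred at $p$ with most of their boundary close to $K$. For the rational hull the standard tool, going back to Stolzenberg~\cite{St}, is a sufficient condition: by the argument principle, the hull contains every compact bordered Riemann surface whose boundary is homologous to zero in $K$.

The main result of this paper is a necessary and sufficient condition, valid for an arbitrary compact $K$. Fix a point $o\in K$. {\it Then $p$ lies in the rationally convex hull of $K$ if and only if, for every smoothly bounded domain $U\supset K$, there is a bounded analytic disc through $p$ whose boundary values are distributed exactly according to the harmonic measure of $U$ at $o$.} The proof rests on a second characterization, which shows that the definition of the hull is automatically quantitative. {\it For every neighbourhood $U$ of $K$ there are a neighbourhood $V$ of the hull and a constant $C$ such that
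\[
\operatorname{area}(H\cap V)\le C\operatorname{area}(H\cap U)
\]
for all complex hypersurfaces $H\subset\C^n$.} Both statements appear to be new already in $\C^2$.

We prove them on any Stein manifold, for the meromorphic and the strong meromorphic hull of Boudreaux--Shafikov~\cite{BoSh}, and more generally for the hull attached to any subgroup of the Picard group. Section~\ref{s.prelim} contains the definitions. The area inequality is Theorem~\ref{t.area}. It determines exactly which open sets are domains of normality of families of hypersurfaces; Oka proved that such sets are pseudoconvex. In Section~\ref{s.dual} we turn the inequality into a pluriharmonic current, and in Section~\ref{s.discs} we construct the discs (Theorem~\ref{t.disc}). Section~\ref{s.strong} applies this to the question, raised in~\cite{BoSh}, of when the two meromorphic hulls of a given compact agree.

\section{Hulls and currents}\label{s.prelim}

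Throughout, $X$ is a connected Stein manifold of dimension $n$, embedded as a closed submanifold of $\C^N$. We put $\rho=|z|^2$, $\ddc=\frac i\pi\partial\bar\partial$ and $\beta=\ddc\rho$. The mass of a positive $(1,1)$-current $T$ on a set $E\subset X$ is $\|T\|_E=\int_ET\wedge\beta^{n-1}$. For a divisor this is, up to a constant factor, its area counted with multiplicities. We fix a subgroup $G$ of $\Pic(X)$. The following hull is due to Abe~\cite{Ab}.

\begin{defn}
A {\it $G$-divisor} is the zero divisor of a nonzero holomorphic section of some $L\in G$. For a nonempty compact $K\subset X$ put
\[
\hull(K)=\{p\in X:\text{every $G$-divisor through $p$ meets $K$}\}.
\]
For a nonempty open set $\Omega\subset X$, let $\hull(\Omega)$ be the union of the hulls of its compact subsets. We call $\Omega$ {\it $G$-convex} if $\hull(\Omega)=\Omega$.
\end{defn}

The hull of a compact is compact~\cite{Ab}, and it is clearly equal to its own hull. The choice $G=\Pic(X)$ gives the meromorphically convex hull $\mathcal M\text{-hull}(K)$, and the trivial group gives the strong one, $\mathcal{SM}\text{-hull}(K)$; see~\cite{BoSh} and the earlier work of Hirschowitz~\cite{Hi} and Col\c{t}oiu~\cite{Co}. In $\C^n$ both are the rationally convex hull.

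Give each line bundle $L$ a smooth Hermitian metric. Its curvature form $\theta_L$ is normalized so that $[\operatorname{div}s]=\theta_L+\ddc\log\|s\|$. Let $\mathcal V$ be the real span of the forms $\theta_L$, $L\in G$. A {\it $G$-current} on an open set $Y\subset X$ is a positive current
\[
T=\theta+\ddc u,\qquad \theta\in\mathcal V,\quad u\in L^1_{\rm loc}(Y).
\]
We take $u$ upper semicontinuous in the usual way and call it {\it $\theta$-plurisubharmonic}. Every $G$-divisor is a $G$-current. Composing $\rho$ with a rapidly growing convex function shows that for each $\theta$ there is a smooth $\psi$ with $\theta+\ddc\psi>0$ on $X$.

If $D=\{\rho<c\}$ is a regular sublevel set, then $\Pic(D)=H^2(D,\Z)$ is finitely generated. Hence finitely many $L_1,\dots,L_r\in G$ generate the image of $G$ in $\Pic(D)$. Once these are chosen, we write
\[
\theta_a=\sum a_i\theta_{L_i}\quad(a\in\R^r),\qquad L^m=L_1^{m_1}\otimes\dots\otimes L_r^{m_r}\quad(m\in\Z^r),
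\]
and give $L^m$ the product metric. Every $G$-current on an open subset of $D$ has the form $\theta_a+\ddc u$.

We regularize currents as follows. Let $\pi$ be a holomorphic retraction of a neighbourhood of $X$ in $\C^N$ onto $X$, which we may take to be a submersion. Locally, the trace measure of $\pi^*T$ is comparable to the product of the trace measure of $T$ with Lebesgue measure on the fibres. Let $\chi$ be a smooth radial probability density on $\C^N$ supported in $\{3/4\le|z|\le1\}$, and let $\chi_\varepsilon$ be its rescaling to the ball of radius $\varepsilon$. Suppose that $T=\theta+\ddc u$ is a $G$-current on $Y$, that $E\subset Y$ is compact and that $\varepsilon$ is small. For $x\in E$ write $\pi^*\theta=\ddc\psi$ on the ball $B(x,2\varepsilon)\subset\C^N$, and set
\[
u_\varepsilon=(\psi+u\circ\pi)*\chi_\varepsilon-\psi\quad\text{near $x$ in $X$}.
\]
This does not depend on $\psi$, since convolution with $\chi_\varepsilon$ fixes pluriharmonic functions. So $u_\varepsilon$ is a smooth function near $E$, and $T_\varepsilon:=\theta+\ddc u_\varepsilon\ge0$ is the restriction to $X$ of $\pi^*T*\chi_\varepsilon$. Jensen's formula gives
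\begin{equation}\label{e.mean}
u_\varepsilon(x)-u(x)=\int_0^\varepsilon k(t/\varepsilon)\,\|\pi^*T\|_{B(x,t)}\,t^{1-2N}\,dt,
\end{equation}
where $k\ge0$ is nonincreasing, equals a positive constant on $[0,3/4]$ and vanishes on $[1,\infty)$. We will use three properties, in which the constants do not depend on $(\theta,u)$.
\begin{enumerate}
\item[(R1)] $u_\varepsilon$ decreases to $u$ as $\varepsilon\downarrow 0$. For fixed $\varepsilon$, each derivative of $T_\varepsilon$ is bounded on $E$ by a constant times the mass of $T$ on $\pi(E+B(0,\varepsilon))$.
\item[(R2)] For fixed $\eta\le\varepsilon/2$ there are $c,C>0$ such that, for $x\in E$,
\[
c\,\|\pi^*T\|_{B(x,\varepsilon/2)}\le u_\varepsilon(x)-u_\eta(x)\le C\,\|\pi^*T\|_{B(x,\varepsilon)}.
\]
\item[(R3)] If $\omega$ is a measure with bounded density on a compact smooth real hypersurface in $Y$, and $E'$ is a neighbourhood of this hypersurface, then $\int(u_\varepsilon-u)\,d\omega\le C\varepsilon\|T\|_{E'}$ for small $\varepsilon$.
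\end{enumerate}
The first two are immediate from the definition and~\eqref{e.mean}. For the third, use the bounds $\|\pi^*T\|_{B(x,t)}\le Ct^{2N-2n}\|T\|_{X\cap B(x,Ct)}$ and $\omega(B(y,t))\le Ct^{2n-1}$ in~\eqref{e.mean} and apply Fubini's theorem.

The next two lemmas serve to normalize potentials. In both, $L_1,\dots,L_r$ are fixed, $Y\subset X$ is a Stein open set and $E\subset Y$ is compact.

\begin{lemma}\label{l.split}
Consider a family of pairs $(a,u)\in\R^r\times\mathcal C^\infty(Y)$ for which the forms $\theta_a+\ddc u$ are bounded in the $\mathcal C^\infty(Y)$ topology. Then each pair can be written as
\[
(a,u)=(a',w)+(b,h),\qquad \theta_b+\ddc h=0\ \text{ on }Y,
\]
with $|a'|+\|w\|_{\mathcal C^1(E)}$ bounded uniformly over the family.
\end{lemma}

\begin{proof}
On a Stein manifold every exact real $(1,1)$-form is $\ddc$-exact. The range of the map $(a,u)\mapsto\theta_a+\ddc u$ is therefore the sum of the space of exact real $(1,1)$-forms, which is closed, and a finite-dimensional space. So the range is closed, and the open mapping theorem for Fr\'echet spaces gives the claim.
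\end{proof}

\begin{lemma}\label{l.round}
Suppose that $H^1(Y,\Z)$ and $H^2(Y,\Z)$ are finitely generated. There is a constant $C$ with the following property. If $\theta_b+\ddc h=0$ on $Y$, then there are $m\in\Z^r$ and a nowhere vanishing holomorphic section $e$ of $L^m$ over $Y$ such that $|m-b|\le C$, and $\big|h-\log\|e\|\big|\le C$ on $E$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the kernel of the map $\Z^r\to\Pic(Y)=H^2(Y,\Z)$. Choose a basis $m^1,\dots,m^s$ of $\Lambda$ and trivializing sections $e_i$ of $L^{m^i}$ over $Y$. Choose also $g_1,\dots,g_l\in\mathcal O^*(Y)$ whose classes generate $H^1(Y,\Z)$. Since $\theta_b$ is exact on $Y$, we have $b=\sum t_im^i$ with $t_i\in\R$. The function $h-\sum t_i\log\|e_i\|$ is pluriharmonic, so it equals $\sum c_j\log|g_j|+\operatorname{Re}F$ with $c_j\in\R$ and $F\in\mathcal O(Y)$. Take
\[
m=\sum\lfloor t_i\rfloor m^i,\qquad e=\exp(F)\prod e_i^{\lfloor t_i\rfloor}\prod g_j^{\lfloor c_j\rfloor}.\qedhere
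\]
\end{proof}

\section{Areas of hypersurfaces}\label{s.area}

Duval and Sibony~\cite{DuSi} showed that in $\C^n$ {\it a closed positive $(1,1)$-current that vanishes near $K$ has support disjoint from the rationally convex hull of $K$}. Guedj~\cite{Gu} extended their theory to projective and Stein manifolds; see also~\cite{BoGuSh}. These results say nothing about a current that is merely small near $K$, and they do not yield an estimate by compactness, because the masses elsewhere are not controlled. The estimate is nevertheless true.

\begin{theorem}\label{t.area}
Let $K\subset X$ be compact and let $U$ be a neighbourhood of $K$. There are a neighbourhood $V$ of $\hull(K)$ and a constant $C$ such that
\begin{equation}\label{e.area}
\|T\|_V\le C\|T\|_U
\end{equation}
for every $G$-current $T$ on $X$.
\end{theorem}

The hull is the largest set with this property. Indeed, a point outside it lies on a $G$-divisor that misses a neighbourhood of $K$. We deduce the theorem from the following statement, whose proof closes this section.

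\begin{prop}\label{p.blow}
Let $T_j$ be $G$-currents on $X$ and let $W\subset X$ be open. Suppose that the masses of the $T_j$ are bounded on each compact subset of $W$, and that $\|T_j\|_V\to\infty$ for each open set $V$ that meets $X\setminus W$. Then $\hull(K)\subset W$ for every compact $K\subset W$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.area}]
We may assume that $U$ is open. As the hull is compact, it is enough to prove~\eqref{e.area} for some neighbourhood $V$ of a given point $p\in\hull(K)$. If this fails, then after rescaling we obtain $G$-currents $T_j$ with $\|T_j\|_U\le1$ and $\|T_j\|_{X\cap B(p,1/j)}\ge j$. Fix a countable base of relatively compact open subsets of $X$. Pass to a subsequence along which the mass on each member of the base has a limit in $[0,\infty]$, and let $W$ be the union of the members for which this limit is finite. Then Proposition~\ref{p.blow} applies. But $K\subset U\subset W$ and $p\notin W$, a contradiction.
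\end{proof}

By~\eqref{e.area}, every $G$-divisor that meets $V$ also meets $U$. Hence $\hull(K)$ lies in the interior of $\hull(K')$ whenever $K$ lies in the interior of the compact $K'$. It follows that for an open set $\Omega$ the set $\hull(\Omega)$ is open, and that each of its compact subsets lies in the hull of a single compact subset of $\Omega$. In particular $\hull(\Omega)$ is $G$-convex.

The {\it domain of normality} of a family of divisors is the set of points having a neighbourhood in which their areas are uniformly bounded. Oka~\cite{Ok1,Ok10} discovered that it is pseudoconvex. We use his theorem in the form given by Forn\ae ss--Sibony~\cite{FoSi}: {\it the mass of a closed positive $(1,1)$-current on a compact subset of a polydisc is at most a constant times its mass on a Hartogs figure whose envelope is that polydisc.} With the solution of the Levi problem~\cite{DoGr}, this shows that the set where a family of such currents has locally bounded mass is Stein. We can now say exactly which Stein open sets occur.

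\begin{cor}\label{c.normal}
A nonempty open set $\Omega\subset X$ is the domain of normality of a family of $G$-divisors if and only if it is $G$-convex.
\end{cor}

\begin{proof}
Necessity is immediate from Theorem~\ref{t.area}. Conversely, let $\Omega\ne X$ be $G$-convex. Exhaust it by compacts $K_j$, and let $\{p_i\}$ be dense in $X\setminus\Omega$. There is a $G$-divisor $H_j$ that contains $p_1,\dots,p_j$ and misses $K_j$. The areas of the divisors $jH_j$ are locally bounded in $\Omega$, and by Lelong's inequality they tend to infinity in each neighbourhood of each $p_i$. The case $\Omega=X$ is trivial.
\end{proof}

In particular $G$-convex open sets are Stein. Since domains of holomorphy need not be rationally convex~\cite{Ok4}, the naive converse of Oka's theorem is false.

A second consequence concerns approximation. Kusakabe--Miyazaki~\cite{KuMi} approximate holomorphic maps into projective space, and into other targets, by meromorphic ones on $G$-convex compacts. In the opposite direction, the maximum principle shows that a limit of meromorphic functions {\it without poles on $K$} extends to the hull of $K$. The area inequality removes the restriction on the poles.

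\begin{cor}
Let $\Omega\subset X$ be open. If a holomorphic map $F:\Omega\to\mathbb{CP}^k$ is a locally uniform limit of meromorphic maps $F_j$ from $X$ to $\mathbb{CP}^k$, then $F$ extends meromorphically to $\mathcal M\text{\rm-hull}(\Omega)$.
\end{cor}

\begin{proof}
The pullbacks $T_j$ of the Fubini--Study form are $G$-currents for $G=\Pic(X)$. Their masses are locally bounded on $\Omega$, hence on its hull. On a small ball in the hull, $T_j$ then has a potential bounded in $L^1$. After multiplying a reduced representation $\widetilde F_j$ of $F_j$ by a unit, we may assume that this potential is $\log|\widetilde F_j|$. A subsequence of $\widetilde F_j$ converges on the ball to a nonzero holomorphic map into $\C^{k+1}$. A diagonal subsequence does so on each ball of a countable cover, and the limits define a meromorphic map that extends $F$.
\end{proof}

The proof of the proposition borrows from~\cite{DuSi} the idea of combining convolution with an $L^2$ estimate. Here the weight that makes the $\bar\partial$-correction small is supplied by the blow-up of the masses.

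\begin{proof}[Proof of Proposition~\ref{p.blow}]
Let $p\notin W$. We construct a $G$-divisor through $p$ that misses $K$.

Choose $c$ with $K\cup\{p\}\subset\{\rho<c\}$, and put $D=\{\rho<c+2\}$. On a larger regular sublevel set $D'$ choose generators $L_1,\dots,L_r$ and write $T_j=\theta_{a_j}+\ddc u_j$. Let $K'$ be a compact neighbourhood of $K$ in $W\cap\{\rho<c\}$, and let $\Sigma=\pi^{-1}(X\setminus W)$. Fix $\varepsilon>0$ so small that $B(x,4\varepsilon)\subset\pi^{-1}(D')$ for $x\in\overline D$ and $\dist(K',\Sigma)>\varepsilon$. The set
\[
K''=\{x\in X:\rho(x)\le c+1,\ \dist(x,\Sigma)\ge\varepsilon/4\}
\]
is a compact subset of $W\cap D$ containing $K'$. By Oka's theorem $W\cap D$ is Stein. Let $Y\supset K''$ be a regular sublevel set of a strictly plurisubharmonic exhaustion function of $W\cap D$, and let $\xi\in\mathcal C_0^\infty(Y)$ be equal to $1$ near $K''$. Finally, fix $\eta\le\varepsilon/2$ so small that $\pi(\overline Y+B(0,\eta))\Subset W$. Below, $C$ denotes constants independent of $j$.

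By (R1) the forms $T_{j,\eta}$ are bounded in $\mathcal C^\infty(Y)$. Lemmas~\ref{l.split} and~\ref{l.round} provide $m_j\in\Z^r$ and nowhere vanishing sections $e_j$ of $L^{m_j}$ over $Y$ such that
\begin{equation}\label{e.triv}
|m_j-a_j|\le C,\qquad \big|u_{j,\eta}-\log\|e_j\|\big|\le C\ \text{ on }\supp\xi .
\end{equation}
Consider the functions $v_j=u_{j,\varepsilon}-u_{j,\eta}\ge0$ on $D$. Since $\pi(K'+B(0,\varepsilon))\Subset W$, (R2) gives $v_j\le C$ on $K'$. We claim that
\begin{equation}\label{e.gain}
v_j\to\infty\quad\text{uniformly on }\{x\in D:\dist(x,\Sigma)\le\varepsilon/4\}.
\end{equation}
Indeed, by compactness there are finitely many points $y_i\in\Sigma$ such that, for each such $x$, the ball $B(x,\varepsilon/2)$ contains one of the balls $B(y_i,\varepsilon/8)$. The mass of $\pi^*T_j$ on the latter dominates a multiple of the mass of $T_j$ on a neighbourhood of $\pi(y_i)\notin W$, so it tends to infinity. Now~\eqref{e.gain} follows from (R2).

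Let $\gamma$ be a smooth convex function on $\R$ that vanishes on $(-\infty,c]$ and is positive on $(c,\infty)$. Put
\[
\varphi_j=u_{j,\varepsilon}+A\rho+j\,\gamma(\rho)+n\log|z-p| .
\]
The metric $\|\cdot\|\exp(-\varphi_j)$ on $L^{m_j}|_D$ has curvature
\[
\theta_{m_j}+\ddc\varphi_j\ge T_{j,\varepsilon}+\theta_{m_j-a_j}+A\beta\ge(A-C)\beta .
\]
Fix $A$, independent of $j$, so large that this curvature plus the Ricci form of $\beta$ is at least $\beta$ on $D$. H\"ormander's estimate~\cite[Ch.~VIII]{De} gives sections $t_j$ of $L^{m_j}$ over $D$ with $\bar\partial t_j=e_j\bar\partial\xi$ and
\begin{equation}\label{e.horm}
\int_D\|t_j\|^2\exp(-2\varphi_j)\,\beta^n\le C\int_D\|e_j\|^2|\bar\partial\xi|^2\exp(-2\varphi_j)\,\beta^n .
\end{equation}
As $p\notin\supp\xi$, \eqref{e.triv} shows that $\varphi_j-\log\|e_j\|\ge v_j+j\gamma(\rho)-C$ on $\supp d\xi$. At each point of this set either $\rho>c+1$ or $\dist(\cdot,\Sigma)<\varepsilon/4$. By~\eqref{e.gain}, the right side of~\eqref{e.horm} therefore tends to $0$.

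On $K'$ we have $\varphi_j-\log\|e_j\|\le C$. Thus the holomorphic functions $t_j/e_j$ tend to $0$ in $L^2(K')$, and so uniformly on $K$. For large $j$ the holomorphic section $s=\xi e_j-t_j$ of $L^{m_j}|_D$ has no zeros on $K$. It vanishes at $p$, because $s=-t_j$ near $p$ and $|z-p|^{-2n}$ is not integrable there.

Since $D$ is Runge in $X$, we can approximate $s$ on $K\cup\{p\}$ by a global section. Subtracting a small multiple of a fixed global section that does not vanish at $p$, we obtain the required divisor.
\end{proof}

\section{Pluriharmonic currents}\label{s.dual}

To construct discs we need~\eqref{e.area} for currents defined only on the hull. We obtain this by a Hahn--Banach argument of the kind used in~\cite{HaLa,DuSi}.

\begin{prop}\label{p.dual}
Let $\Omega\subset X$ be open and let $E\subset\hull(\Omega)$ be compact. There are a compact $K\subset\Omega$, a constant $C$ and a positive current $S$ of bidimension $(1,1)$ such that the current
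\[
\Theta=S+\mathbf 1_E\,\beta^{n-1}-C\,\mathbf 1_K\,\beta^{n-1}
\]
is supported in $\hull(K)$ and satisfies $\ddc\Theta=0$ and $\langle\Theta,\theta_L\rangle=0$ for all $L\in G$.
\end{prop}

\begin{proof}
Choose a compact $K_0\subset\Omega$ with $E\subset\hull(K_0)$, and a compact neighbourhood $K\subset\Omega$ of $K_0$. Let $\mathcal E=\mathcal V+\ddc\mathcal C^\infty(X)$. By Theorem~\ref{t.area}, for large $C$ the linear functional
\[
\lambda(T)=C\int_KT\wedge\beta^{n-1}-\int_ET\wedge\beta^{n-1}
\]
is nonnegative on the forms $T\in\mathcal E$ that are nonnegative on $X$.

Let $Q=\{\rho\le c\}$ contain $K\cup E$ in its interior. Suppose that $T\in\mathcal E$ is nonnegative on $Q$ only, and let $\delta>0$. Then $T+\delta\beta+\ddc\gamma(\rho)\ge0$ on $X$ for a suitable convex function $\gamma$ vanishing on $(-\infty,c]$. Hence $\lambda(T+\delta\beta)\ge0$, and so $\lambda(T)\ge0$. Thus $\lambda$ is a positive functional on a space of continuous $(1,1)$-forms along $Q$ that contains the positive definite form $\beta$. By the Hahn--Banach theorem it extends to a positive functional on all such forms, that is, to a positive current $S$ supported in $Q$. The resulting $\Theta$ annihilates $\mathcal E$.

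It remains to locate the support. Let $q\notin\hull(K)$, and let $s$ be a section of some $L\in G$ that vanishes at $q$ and nowhere on $K$. Take a smooth $\psi$ with $\theta_L+\ddc\psi>0$, and let $u$ be a regularized maximum of $\log\|s\|$ and $\psi-A$. For large $A$ the smooth form $T=\theta_L+\ddc u$ is nonnegative, vanishes near $K$ and is positive definite at $q$. Then $\langle S,T\rangle=\lambda(T)\le0$, so $S$ vanishes near $q$.
\end{proof}

\begin{cor}\label{c.intrinsic}
Let $\Omega\subset X$ be open and put $Z=\hull(\Omega)$. For every compact $E\subset Z$ there are a compact $K\subset\Omega$ and a constant $C$ such that $\|T\|_E\le C\|T\|_K$ for all $G$-currents $T$ on $Z$. If $\Omega$ is connected, then so is $Z$.
\end{cor}

\begin{proof}
Apply the proposition to a compact neighbourhood $E'$ of $E$ in $Z$. The current $\Theta$ has compact support in $Z$, so it annihilates $T_\varepsilon$ for small $\varepsilon$. This gives $\|T_\varepsilon\|_{E'}\le C\|T_\varepsilon\|_K$, and we let $\varepsilon\to0$. If a component of $Z$ missed $\Omega$, the current equal to $\beta$ on that component and to $0$ elsewhere would violate the inequality.
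\end{proof}

\section{Poletsky's Theorem for Meromorphic Convexity}\label{s.discs}

Let $\Delta$ be the unit disc, $\mathbb T$ its boundary and $\sigma$ normalized arc length on $\mathbb T$. A {\it bounded disc} is a holomorphic map $f:\Delta\to X$ with relatively compact image. It has radial limits almost everywhere, and we write $f_*\sigma$ for their distribution. A {\it closed disc} is one that extends holomorphically past $\mathbb T$.

Poletsky's theorem~\cite{Po}, extended to manifolds by L\'arusson--Sigurdsson~\cite{LaSi} and Rosay~\cite{Ro}, reads as follows: {\it if $\Phi$ is a continuous function on a complex manifold, then the infimum of $\int\Phi\circ h\,d\sigma$ over closed discs $h$ with $h(0)=x$, as a function of $x$, is the largest plurisubharmonic minorant of $\Phi$.} It yields descriptions by discs of polynomial hulls~\cite{Po,BuSc} and of projective hulls~\cite{DrFo}. For meromorphic hulls, Nemirovski--Reppekus--Shcherbina~\cite{NeReSh} recently proved a local maximum principle, but we know of no description by discs.

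Let $U\Subset X$ be a smoothly bounded domain and let $o\in U$. Denote by $\omega_U$ and $g_U\ge0$ the harmonic measure and the Green function of $U$ at $o$ for the K\"ahler metric $\beta$. For $X=\C^n$ these are the classical Euclidean objects. For a $(1,1)$-form $\theta$ and a bounded disc $f$ put
\[
\tau_U(\theta)=\int_Ug_U\,\theta\wedge\beta^{n-1},\qquad \tau_f(\theta)=\int_\Delta\log\frac1{|\zeta|}\,f^*\theta .
\]
We normalize $g_U$ so that the two Poisson--Jensen formulas read
\begin{equation}\label{e.PJ}
\int u\,d\omega_U-u(o)=\tau_U(\ddc u),\qquad \int u\circ f\,d\sigma-u(f(0))=\tau_f(\ddc u)
\end{equation}
for smooth $u$. The first also holds when $u$ is a bounded $\theta$-plurisubharmonic function near $\overline U$. In particular $\tau_f(\beta)=\|f\|_2^2-|f(0)|^2$, where $\|\cdot\|_2$ is the norm of the Hardy space $H^2$. Hence $\tau_f(\theta)$ is finite for every continuous $\theta$.

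\begin{defn}
A bounded disc $f$ is {\it equidistributed for $(U,o)$} if $f_*\sigma=\omega_U$. Its {\it defect} is the function
\[
\kappa_f:\Pic(X)\to\R,\qquad \kappa_f(L)=\tau_f(\theta_L)-\tau_U(\theta_L).
\]
\end{defn}

Holomorphic functions are harmonic, so such a disc has $f(0)=o$. By~\eqref{e.PJ}, $\tau_f$ and $\tau_U$ then agree on forms that are $\ddc$-exact near the closure of $U\cup f(\Delta)$. The defect is therefore a homomorphism that does not depend on the metrics.

\begin{theorem}\label{t.disc}
Let $X$ be a connected Stein manifold and let $G$ be a subgroup of $\Pic(X)$.
\begin{enumerate}
\item[(a)] Let $U\Subset X$ be a smoothly bounded domain and let $o\in U$. Every point of $\hull(U)$ lies on an equidistributed disc whose defect vanishes on $G$. Every such disc is contained in $\hull(\overline U)$.
\item[(b)] Let $K\subset X$ be compact and let $o\in K$. A point $p$ belongs to $\hull(K)$ if and only if, for every smoothly bounded domain $U\Subset X$ containing $K$, it lies on a disc that is equidistributed for $(U,o)$ and whose defect vanishes on $G$.
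\end{enumerate}
\end{theorem}

When $G$ is trivial the condition on the defect is empty. For $X=\C^n$ we thus obtain the statement in the introduction.

That Jensen measures are {\it limits} of boundary distributions of discs is a theorem of Bu--Schachermayer~\cite{BuSc} and Poletsky~\cite{Po}. In one variable, discs with an exactly prescribed boundary distribution were constructed by Bishop~\cite{Bi}. We obtain exactness by iterating the approximation, with Corollary~\ref{c.intrinsic} absorbing the error at each step.

Fix $U$ and $o$, a regular sublevel set $D$ of $\rho$ containing $\hull(\overline U)$, and generators $L_1,\dots,L_r$ on $D$. We keep track of pairs $\mathfrak m=(\mu,t)$, where $\mu$ is a probability measure and $t\in\R^r$. Convergence of pairs means weak convergence of $\mu$ and convergence of $t$. A pair acts on $(a,u)$, where $a\in\R^r$ and $u$ is a function, by
\[
\mathfrak m(a,u)=\int u\,d\mu+a\cdot t .
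\]
We write $\mathfrak m\prec\mathfrak m'$ {\it on $Y$} if both measures are compactly supported in $Y$ and $\mathfrak m(a,u)\le\mathfrak m'(a,u)$ for every $a$ and every bounded $\theta_a$-plurisubharmonic function $u$ on $Y$. To a disc $f$ and to $U$ we attach the pairs
\[
\mathfrak m_f=\big(f_*\sigma,(\tau_f(\theta_{L_i}))_i\big),\qquad \mathfrak m_U=\big(\omega_U,(\tau_U(\theta_{L_i}))_i\big).
\]
In this notation~\eqref{e.PJ} becomes
\begin{equation}\label{e.pair}
\mathfrak m_f(a,u)=u(f(0))+\tau_f(\theta_a+\ddc u),\qquad \mathfrak m_U(a,u)=u(o)+\tau_U(\theta_a+\ddc u).
\end{equation}

Exhaust $U$ by smoothly bounded domains $o\in U_1\Subset U_2\Subset\cdots$. Put
\[
Z_k=\hull(U_k),\qquad \mathfrak m_k=\mathfrak m_{U_k}\quad(k\ge1),\qquad \mathfrak m_0=(\delta_o,0).
\]
Each $Z_k$ is a connected Stein open set, by Corollaries~\ref{c.normal} and~\ref{c.intrinsic}. Since $Z_k\subset\hull(\overline U_k)\subset Z_{k+1}$, we have $Z_k\Subset Z_{k+1}$. The Green functions $g_k=g_{U_k}$, extended by zero, increase to $g_U$. Hence $\mathfrak m_k\to\mathfrak m_U$.

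We need two lemmas, which are proved after the theorem.

\begin{lemma}\label{l.step}
Let $Y\Subset X$ be a domain, let $f$ be a closed disc in $Y$ and let $\zeta_0\in\Delta$. Suppose that $\mathfrak m_f\prec\mathfrak m$ on $Y$. Then there are closed discs $f_j$ in $Y$ that agree with $f$ at $0$ and $\zeta_0$, converge to $f$ locally uniformly on $\Delta$, and satisfy $\mathfrak m_{f_j}\to\mathfrak m$.
\end{lemma}

\begin{lemma}\label{l.stable}
Let $k\ge1$ and $0\le i\le k$. Let $f_j$ be closed discs in $Z_{k+1}$ with $f_j(0)=o$ and $\mathfrak m_{f_j}\to\mathfrak m_i$. Then $\mathfrak m_{f_j}\prec\mathfrak m_{k+2}$ on $Z_{k+3}$ for all large $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.disc}]
Let $f$ be equidistributed, and let $s$ be a section of a line bundle $L$ with no zeros on $\overline U$. Then $s(f(0))\neq0$. Apply Jensen's formula to $\log\|s\circ f\|$ on the circle of radius $t$, and let $t\to1$. This function is bounded above, so Fatou's lemma gives
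\begin{equation}\label{e.count}
\sum_{s(f(\zeta))=0}\log\frac1{|\zeta|}\le\int\log\|s\|\,d\omega_U-\log\|s(o)\|+\tau_f(\theta_L)=\kappa_f(L).
\end{equation}
The equality holds because $\ddc\log\|s\|=-\theta_L$ near $\overline U$. If $\kappa_f$ vanishes on $G$, then $f$ avoids every $G$-divisor that misses $\overline U$. This is the second assertion of (a).

For the first assertion let $p\in\hull(U)$, and choose the exhaustion so that $p\in Z_1$. Join $o$ to $p$ by a path in $Z_1$, approximate it by a polynomial path with the same endpoints, and compose with $\pi$. This gives a holomorphic map $\alpha$ from a neighbourhood of $[0,1]$ in $\C$ to $Z_1$, with $\alpha(0)=o$ and $\alpha(1)=p$. For small $\delta>0$ put
\[
\phi_\delta(\zeta)=-\delta\log(1-t\zeta),\qquad\text{where }t\in(0,1)\text{ and }-\delta\log(1-t)=1+\delta .
\]
The function $\phi_\delta$ maps $\overline\Delta$ into the $3\delta$-neighbourhood of $[0,1]$, vanishes at $0$ and takes the value $1$ in $\Delta$. Also $\|\phi_\delta\|_2\le2\delta$. So the closed discs $\alpha\circ\phi_\delta$ in $Z_1$ are centred at $o$, pass through $p$, and converge to the constant $o$ in $H^2$. Their characteristics $\tau(\beta)$ tend to $0$, hence their pairs tend to $\mathfrak m_0$. By Lemma~\ref{l.stable} with $k=1$, one of these discs, say $f_1$, satisfies $\mathfrak m_{f_1}\prec\mathfrak m_3$ on $Z_4$. Let $f_1(\zeta_0)=p$.

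We now construct closed discs $f_k$ in $Z_{2k}$ such that
\[
f_k(0)=o,\qquad f_k(\zeta_0)=p,\qquad \mathfrak m_{f_k}\prec\mathfrak m_{2k+1}\ \text{ on }Z_{2k+2}.
\]
Given $f_k$, choose a radius $r_k\in(1-1/k,1)$, larger than the previous ones, with $\|f_k(r_k\,\cdot)\|_2\ge\|f_k\|_2-1/k$. Apply Lemma~\ref{l.step} with $Y=Z_{2k+2}$ and $\mathfrak m=\mathfrak m_{2k+1}$, and then Lemma~\ref{l.stable} to the resulting sequence. A late member of this sequence can serve as $f_{k+1}$. We may also require that $|f_{k+1}-f_k|\le2^{-k}$ for $|\zeta|\le r_k$, and that $\mathfrak m_{f_{k+1}}$ is within $1/k$ of $\mathfrak m_{2k+1}$ in a fixed metric for the convergence of pairs on $\hull(\overline U)$. Thus $\mathfrak m_{f_k}\to\mathfrak m_U$.

The discs $f_k$ lie in the compact set $\hull(\overline U)$. They converge locally uniformly, and so weakly in $H^2$, to a bounded disc $f$ with $f(\zeta_0)=p$. Moreover
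\[
\|f\|_2\ge\|f(r_k\,\cdot)\|_2\ge\|f_k\|_2-1/k-2^{1-k},
\]
so $f_k\to f$ in the norm of $H^2$. The boundary values therefore converge in $L^2$, and $f_*\sigma=\omega_U$.

The positive measures $\log(1/|\zeta|)f_k^*\beta$ converge to $\log(1/|\zeta|)f^*\beta$ on compact subsets of $\Delta$. Their total masses $\|f_k\|_2^2-|o|^2$ converge to the total mass of the limit. Hence their masses near $\mathbb T$ are uniformly small. Since $-C\beta\le\theta_{L_i}\le C\beta$ on $D$, it follows that
\[
\tau_f(\theta_{L_i})=\lim_k\tau_{f_k}(\theta_{L_i})=\tau_U(\theta_{L_i}).
\]
Every $L\in G$ is isomorphic on $D$ to some $L^m$, so $\kappa_f$ vanishes on $G$. This proves (a).

If $p\in\hull(K)$ and $U\supset K$, then $p\in\hull(U)$, and (a) provides the disc. If $p\notin\hull(K)$, take a $G$-divisor through $p$ that misses $K$. Its complement is connected, so it contains the closure of a smoothly bounded domain $U\supset K$. Then $p\notin\hull(\overline U)$, and by (a) no disc of the required kind passes through $p$. This proves (b).
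\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.stable}]
Choose a Stein open set $Y$ with $Z_{k+1}\Subset Y\Subset Z_{k+2}$, and a compact neighbourhood $E$ of $\overline Y$ in $Z_{k+2}$. Let $u$ be a bounded $\theta_a$-plurisubharmonic function on $Z_{k+3}$, and put $T=\theta_a+\ddc u$.

The function $g_{k+2}-g_k$ is nonnegative. By the minimum principle it has a positive lower bound on each compact subset of $U_{k+2}$. So~\eqref{e.pair} and Corollary~\ref{c.intrinsic}, applied with $\Omega=U_{k+2}$, give
\[
\mathfrak m_{k+2}(a,u)-\mathfrak m_k(a,u)=\int(g_{k+2}-g_k)\,T\wedge\beta^{n-1}\ge c\,\|T\|_E,
\]
with $c>0$ independent of $(a,u)$. By homogeneity it suffices to show that, for all large $j$,
\begin{equation}\label{e.goal}
\mathfrak m_{f_j}(a,u)\le\mathfrak m_k(a,u)+c\qquad\text{for all such $(a,u)$ with }\|T\|_E\le1 .
\end{equation}

The measure $\omega_{U_k}$ has a smooth density on $\partial U_k\subset Y$. By (R3) we can fix $\varepsilon>0$ such that $\pi(\overline Y+B(0,\varepsilon))\subset E$ and
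\[
\mathfrak m_k(a,u_\varepsilon)\le\mathfrak m_k(a,u)+c/2
\]
for all these $(a,u)$. By (R1) the forms $T_\varepsilon$ are bounded in $\mathcal C^\infty(Y)$. Lemma~\ref{l.split} gives a decomposition $(a,u_\varepsilon)=(a',w)+(b,h)$ in which $\theta_b+\ddc h=0$ on $Y$, $a'$ is bounded, and $w$ is bounded in $\mathcal C^1$ on a neighbourhood of $\overline Z_{k+1}$. By~\eqref{e.pair}, both $\mathfrak m_{f_j}$ and $\mathfrak m_i$ take the value $h(o)$ on $(b,h)$. By the Arzel\`a--Ascoli theorem, $\mathfrak m_{f_j}(a',w)\to\mathfrak m_i(a',w)$ uniformly over the family. Hence for all large $j$, independently of $(a,u)$,
\[
\mathfrak m_{f_j}(a,u)\le\mathfrak m_{f_j}(a,u_\varepsilon)\le\mathfrak m_i(a,u_\varepsilon)+c/2\le\mathfrak m_k(a,u_\varepsilon)+c/2 .
\]
The last inequality follows from~\eqref{e.pair}, since $T_\varepsilon\ge0$ and $g_i\le g_k$, where $g_0=0$. This proves~\eqref{e.goal}.
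\end{proof}

The remaining proof adapts the gluing construction of~\cite{Po,BuSc}. The curvature terms are handled by lifting to a torus bundle, as in~\cite{DrFo}; compare Magn\'usson's disc formula~\cite{Ma}.

\begin{proof}[Proof of Lemma~\ref{l.step}]
Let $\mathcal C$ be the set of limits of $\mathfrak m_{f_j}$, taken over all sequences of closed discs in $Y$ that agree with $f$ at $0$ and $\zeta_0$ and converge to $f$ locally uniformly. By a diagonal argument it is closed in the space of pairs carried by $\overline Y$. We must show that $\mathfrak m\in\mathcal C$.

Let $q:P\to X$ be the principal $(\C^*)^r$-bundle of tuples $e=(e_1,\dots,e_r)$ of nonzero vectors $e_i\in L_i$ over a common point. The manifold $P$ is Stein. Embed it in a Euclidean space, let $\pi'$ be a holomorphic retraction of a neighbourhood onto $P$, and put $\widetilde Y=q^{-1}(Y)$. For a disc $h=(h_1,\dots,h_r)$ in $\widetilde Y$ that is continuous on $\overline\Delta$, set
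\[
\mathfrak d(h)=\Big((q\circ h)_*\sigma,\ \Big(-\int\log\|h_i\|\,d\sigma\Big)_i\Big).
\]
If $\|h_i(0)\|=1$ for all $i$, then $\mathfrak d(h)=\mathfrak m_{q\circ h}$ by Jensen's formula. Lift $f$ to a closed disc $\tilde f$ in $\widetilde Y$ with $\|\tilde f_i(0)\|=1$.

By a {\it family} we mean a map $F:\mathbb T\times\overline\Delta\to\widetilde Y$ that is holomorphic in the second variable $w\in\Delta$, satisfies $F(\lambda,0)=\tilde f(\lambda)$, and is piecewise continuous. The last condition means that $\mathbb T$ is divided into finitely many arcs $I$ such that $F|_{I\times\overline\Delta}$ extends to a continuous map $\overline I\times\overline\Delta\to\widetilde Y$. Put $\mathfrak d(F)=\int\mathfrak d(F(\lambda,\cdot))\,d\sigma(\lambda)$, and let $\mathcal C_0$ be the closure of the set of all $\mathfrak d(F)$.

We first show that $\mathcal C_0\subset\mathcal C$. Given a family $F$, replace it by $F(\lambda,t(\lambda)w)$, where $0\le t<1$ is continuous, vanishes at the division points, and is close to $1$ outside a set of small measure. The new family is continuous, and $\mathfrak d(F)$ changes as little as we wish. Truncate its Taylor series in $w$ and approximate the coefficients. We may thus assume that $F=\pi'\circ H$, where
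\[
H(\lambda,w)=\tilde f(\lambda)+\sum_{i=1}^lc_i(\lambda)w^i
\]
and the $c_i$ are vector-valued Laurent polynomials. Let $B$ be the Blaschke factor vanishing at $\zeta_0$, and put
\[
h_j(\zeta)=\pi'\big(H(\zeta,B(\zeta)\zeta^j)\big).
\]
For large $j$ the map $H(\zeta,B(\zeta)\zeta^j)$ is holomorphic near $\overline\Delta$ and agrees with $\tilde f$ at $0$ and $\zeta_0$. It converges to $\tilde f$ locally uniformly on $\Delta$, and for $|\zeta|$ near $1$ its values are close to $H(\mathbb T\times\overline\Delta)$, uniformly in $j$. So $h_j$ is a closed disc in $\widetilde Y$ for large $j$. By the Riemann--Lebesgue lemma, the image of $\sigma$ under $\lambda\mapsto(\lambda,B(\lambda)\lambda^j)$ tends to $\sigma\times\sigma$. Therefore $\mathfrak m_{q\circ h_j}=\mathfrak d(h_j)\to\mathfrak d(F)$, and $\mathfrak d(F)\in\mathcal C$.

Next, $\mathcal C_0$ is convex. Given families $F_1$ and $F_2$, divide $\mathbb T$ into short arcs, and use $F_1$ on the first half of each arc and $F_2$ on the second. As the arcs shrink, the pairs of these families tend to the midpoint of $\mathfrak d(F_1)$ and $\mathfrak d(F_2)$.

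By the Hahn--Banach theorem it now suffices to prove that
\begin{equation}\label{e.sep}
\inf_F\mathfrak d(F)(a,v)\le\mathfrak m(a,v)
\end{equation}
for every $a\in\R^r$ and every continuous function $v$ on $\overline Y$. Define
\[
\Phi(e)=v(q(e))-\sum a_i\log\|e_i\|\qquad(e\in\widetilde Y),
\]
so that $\mathfrak d(h)(a,v)=\int\Phi\circ h\,d\sigma$. Let $\widehat\Phi(e)$ be the infimum of this integral over the closed discs in $\widetilde Y$ centred at $e$. By Poletsky's theorem, $\widehat\Phi$ is the largest plurisubharmonic minorant of $\Phi$. The group $(\C^*)^r$ acts on the discs, so
\[
\widehat\Phi(e)=u(q(e))-\sum a_i\log\|e_i\|,
\]
where $u$ is the largest $\theta_a$-plurisubharmonic function on $Y$ with $u\le v$. This function is bounded, because $X$ carries a smooth $\theta_a$-plurisubharmonic function.

Let $\psi>\widehat\Phi\circ\tilde f$ be a continuous function on $\mathbb T$. For $\lambda_0\in\mathbb T$ choose a closed disc $h$ in $\widetilde Y$ centred at $\tilde f(\lambda_0)$ with $\int\Phi\circ h\,d\sigma<\psi(\lambda_0)$. For $\lambda$ near $\lambda_0$, the disc $\pi'(h+\tilde f(\lambda)-\tilde f(\lambda_0))$ is centred at $\tilde f(\lambda)$ and satisfies the same inequality with $\psi(\lambda)$ on the right. A finite cover of $\mathbb T$ yields a family $F$ with $\mathfrak d(F)(a,v)\le\int\psi\,d\sigma$. Since $\widehat\Phi\circ\tilde f$ is upper semicontinuous, we conclude that
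\[
\inf_F\mathfrak d(F)(a,v)\le\int\widehat\Phi\circ\tilde f\,d\sigma=\mathfrak m_f(a,u)\le\mathfrak m(a,u)\le\mathfrak m(a,v).
\]
This is~\eqref{e.sep}.
\end{proof}

\section{Strong Meromorphic Convexity}\label{s.strong}

Col\c{t}oiu~\cite{Co} proved that {\it the two meromorphic hulls agree for all compacts in $X$ if and only if $\operatorname{Hom}(H_2(X,\Z),\Z)=0$}. For an individual compact, the criteria in~\cite{BoSh} require a Stein neighbourhood that already contains the strong hulls of all its compact subsets. Theorem~\ref{t.disc} compares the two hulls with no such assumption. The points of $\mathcal{SM}\text{-hull}(K)$ are those that lie on an equidistributed disc for every $U\supset K$, and the points of $\mathcal M\text{-hull}(K)$ are those for which the discs can be chosen with zero defect. In particular we have the following.

\begin{cor}
Let $K\subset X$ be a meromorphically convex compact and let $o\in K$. Then $K$ fails to be strongly meromorphically convex if and only if some point $p\notin K$ lies on an equidistributed disc for $(U,o)$ for every smoothly bounded domain $U\Subset X$ containing $K$. In that case there are a line bundle $L$ and a connected neighbourhood $\Omega$ of $K$ such that $\kappa_f(L)>0$ for all such discs $f$ through $p$ with $U\Subset\Omega$.
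\end{cor}

\begin{proof}
The first statement is Theorem~\ref{t.disc}(b) for the trivial group. For the second, let $s$ be a section of a line bundle $L$ that vanishes at $p$ and nowhere on $K$. Put $\Omega=\{s\ne0\}$ and apply~\eqref{e.count}.
\end{proof}

\noindent\textbf{Remarks.} (i) If $\operatorname{Hom}(H_2(X,\Z),\Z)=0$, then every $\theta_L$ is $\ddc$-exact and all defects vanish. This recovers the sufficiency in Col\c{t}oiu's theorem.

(ii) The discs of Theorem~\ref{t.disc}(b) lie in the hull of $\overline U$. We do not claim that the hull of $K$ itself contains discs.

(iii) Abe's hulls are defined for subsemigroups of $\Pic(X)$. We have treated subgroups only: Lemma~\ref{l.round} uses negative powers of the bundles $L_i$.

\begin{thebibliography}{99}
\bibitem{Ab} M. Abe, \emph{Meromorphic approximation theorem with respect to a semigroup of holomorphic line bundles in a Stein space}, Toyama Math. J. 32 (2009).
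\bibitem{Bi} C. J. Bishop, \emph{Orthogonal functions in $H^\infty$}, Pacific J. Math. 220 (2005), 1--31.
\bibitem{BoGuSh} B. J. Boudreaux, P. Gupta and R. Shafikov, \emph{Hypersurface convexity and extension of K\"ahler forms}, preprint, 2023.
\bibitem{BoSh} B. J. Boudreaux and R. Shafikov, \emph{Meromorphic convexity on Stein manifolds}, arXiv:2310.07066.
\bibitem{BuSc} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992), 585--608.
\bibitem{Co} M. Col\c{t}oiu, \emph{On hulls of meromorphy and a class of Stein manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 405--412.
\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.
\bibitem{DoGr} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960), 94--123.
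\bibitem{DrFo} B. Drinovec Drnov\v sek and F. Forstneri\v c, \emph{Characterizations of projective hulls by analytic discs}, Illinois J. Math. 56 (2012), 53--65.
\bibitem{DuSi} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. 79 (1995), 487--513.
\bibitem{FoSi} J. E. Forn\ae ss and N. Sibony, \emph{Oka's inequality for currents and applications}, Math. Ann. 301 (1995), 399--419.
\bibitem{Gu} V. Guedj, \emph{Approximation of currents on complex manifolds}, Math. Ann. 313 (1999), 437--474.
\bibitem{HaLa} R. Harvey and H. B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198.
\bibitem{Hi} A. Hirschowitz, \emph{Sur l'approximation des hypersurfaces}, Ann. Scuola Norm. Sup. Pisa (3) 25 (1971), 47--58.
\bibitem{KuMi} Y. Kusakabe and T. Miyazaki, \emph{Meromorphic approximation of holomorphic maps into algebraically elliptic projective varieties}, arXiv:2610.32384.
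\bibitem{LaSi} F. L\'arusson and R. Sigurdsson, \emph{Plurisubharmonic functions and analytic discs on manifolds}, J. Reine Angew. Math. 501 (1998), 1--39.
\bibitem{Ma} B. S. Magn\'usson, \emph{Extremal $\omega$-plurisubharmonic functions as envelopes of disc functionals}, Ark. Mat. 49 (2011), 383--399.
\bibitem{NeReSh} S. Nemirovski, J. Reppekus and N. Shcherbina, \emph{Hulls and boundaries}, arXiv:2605.25800.
\bibitem{Ok1} K. Oka, \emph{Note sur les familles de fonctions analytiques multiformes etc.}, J. Sci. Hiroshima Univ. 4 (1934), 93--98.
\bibitem{Ok4} K. Oka, \emph{Sur les fonctions analytiques de plusieurs variables IV. Domaines d'holomorphie et domaines rationnellement convexes}, Jpn. J. Math. 17 (1941), 517--521.
\bibitem{Ok10} K. Oka, \emph{Sur les fonctions analytiques de plusieurs variables X. Une mode nouvelle engendrant les domaines pseudoconvexes}, Jpn. J. Math. 32 (1962), 1--12.
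\bibitem{Po} E. A. Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. 42 (1993), 85--144.
\bibitem{Ro} J.-P. Rosay, \emph{Poletsky theory of disks on holomorphic manifolds}, Indiana Univ. Math. J. 52 (2003), 157--169.
\bibitem{St} G. Stolzenberg, \emph{Polynomially and rationally convex sets}, Acta Math. 109 (1963), 259--289.
\end{thebibliography}
\end{document}
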